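\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[Torus type and formality of Milnor fibers]
{Hypersurfaces of torus type and formality of Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible homogeneous polynomials $f$ whose Milnor fiber is $1$-formal. This happens exactly when all the roots of the Alexander polynomial are simple and, for each root of order $m$, one can write $f=g^p+h^q$ with $p,q\ge 2$ coprime and $pq=m$. No assumption is made on the degree, the dimension or the singularities. For plane curves, the same condition is equivalent to the formality of the Milnor fiber.
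\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $f\in\C[x_0,\dots,x_n]$, with $n\ge 2$, be a reduced homogeneous polynomial of degree $d$. Let $M\subset\PP^n$ be the complement of the hypersurface $f=0$ and let $F\subset \C^{n+1}$ be the Milnor fiber, given by $f=1$. The monodromy $T:F\to F$ is multiplication by $\exp(2\pi i/d)$, and its characteristic polynomial $\Delta(t)$ on $H^1(F,\C)$ is the Alexander polynomial of the hypersurface. A space is called {\it $1$-formal} if the Malcev Lie algebra of its fundamental group has a quadratic presentation.

The complement $M$ is always $1$-formal, by a theorem of T. Kohno \cite{Ko}. S. Papadima and A. Suciu \cite{PS1} asked whether Milnor fibers share this property. H. Zuber \cite{Z} showed that it fails for the Ceva arrangement, and A. Suciu \cite{S1} has recently found a family of arrangements with the same behavior. Simply connected Milnor fibers which are not formal are constructed in \cite{FB} and \cite{S2}. These examples leave open the problem of deciding which Milnor fibers are $1$-formal.

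In this paper we solve this problem for all irreducible polynomials. In this case $\pi_1(F)$ is the commutator subgroup of $\pi_1(M)$. We say that $f$ is {\it of torus type $(p,q)$} if $p,q\ge 2$ are coprime and $f=g^p+h^q$, with $g,h$ homogeneous of degrees $d/p$ and $d/q$.

\begin{thm} \label{main}
For an irreducible homogeneous polynomial $f$, the following are equivalent.

\medskip

\noindent (i) The Milnor fiber $F$ is $1$-formal.

\medskip

\noindent (ii) Every triple Massey product of classes in $H^1(F,\C)$ contains $0$.

\medskip

\noindent (iii) All the roots of $\Delta(t)$ are simple and, whenever one of them has order $m$, the polynomial $f$ is of torus type $(p,q)$ for some $p,q$ with $pq=m$.

\medskip

\noindent If these conditions hold, then $\pi_1(F)$ has the Malcev completion of a product of free groups. For $n=2$ they are equivalent to the formality of $F$.
\end{thm}

The proof has two parts.

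\medskip

\noindent (A) Let $U$ be a smooth quasi-projective variety and $\alpha$ a holomorphic $1$-form on a compactification, such that $\alpha$ and $\bar\alpha$ span an isotropic plane in $H^1(U,\C)$. If the Massey product $\langle\alpha,\alpha,\bar\alpha\rangle$ vanishes, then $\alpha$ comes from a pencil which has a whole fiber at infinity, see Proposition \ref{massey}. This also gives a $1$-formality criterion for a class of quasi-projective varieties, see Theorem \ref{isotropic}. For $U=F$, the multiple fibers of the induced pencil on $\PP^n$ produce the decomposition $f=g^p+h^q$.

\medskip

\noindent (B) Conversely, the decompositions of $f$ give a map from $F$ to a product of affine curves $u^p+v^q=1$. The main difficulty is to show that this map is injective on $H^2$ when there are several decompositions, see Theorem \ref{inj}. We separate the curves by their CM types. This leaves three exceptional cases, which are treated by a vanishing argument for logarithmic $2$-forms.

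\medskip

The closest earlier result to (A) is due to A. Dimca, S. Papadima and A. Suciu \cite{DPS}, who showed that the components of the resonance variety of a $1$-formal quasi-projective variety come from pencils. We use a single Massey product instead, together with the Hodge index theorem. Similar uses of the latter appear in \cite{To} and \cite{XYZ}. The relation between Alexander polynomials, pencils and decompositions of torus type is studied in \cite{Ku}, \cite{Dg}, \cite{CL} and \cite{Kl}. In (B), the method of comparing CM types by Dirichlet characters is that of N. Koblitz and D. Rohrlich \cite{KR}.

Section 2 contains the facts on pencils that we need. Part (A) occupies sections 3 and 4, and part (B) is section 5. In the last section we finish the proof of Theorem \ref{main}, indicate what remains true for reducible polynomials, and give examples.

\section{On irrational pencils} \label{sec:2}

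In this section and the next, $X$ is a smooth connected projective variety of dimension $n\ge2$, $D=\cup_{i\in I}D_i$ is a simple normal crossing divisor and $U=X\setminus D$. Cohomology has complex coefficients. There is an exact sequence
\begin{equation} \label{gysin}
0\to H^1(X)\to H^1(U)\to \C^I\to H^2(X)\to H^2(U),
\end{equation}
where $(a_i)\in\C^I$ is sent to $\sum a_i[D_i]$. In particular $H^{2,0}(X)$ injects into $H^2(U)$.

\begin{definition}
A {\it pencil} on $X$ is a surjective morphism $\phi:X\to B$ with connected fibers onto a smooth projective curve of genus at least one, taken up to isomorphisms of $B$. It is {\it affine} if one of its fibers is contained in $D$. We set $H_\phi=\phi^*H^1(B)$. This is a Hodge substructure of $H^1(X)$, defined over $\Q$.
\end{definition}

\begin{lem} \label{pencil}
Let $\phi$ be a pencil, $\alpha\in H_\phi$ a nonzero holomorphic form, and $\beta$ a holomorphic $1$-form on $X$.

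\noindent (i) If $\alpha\wedge\beta=0$, or if $\beta$ restricts to zero on a smooth fiber, then $\beta\in H_\phi$.

\noindent (ii) If $\phi'\ne\phi$ is another pencil, then $H_\phi\cap H_{\phi'}=0$.
\end{lem}

\proof
If $\beta$ vanishes on one smooth fiber, then its class vanishes on all of them, and hence $\alpha\wedge\beta=0$. So we may write $\beta=r\alpha$ with $r$ a rational function. Since $dr\wedge\alpha=0$, the function $r$ comes from $B$. Thus $\beta$ is the pull-back of a meromorphic form on $B$, which has no poles because $\beta$ has none.

For (ii), a nonzero Hodge substructure contains a nonzero holomorphic form. Such a form determines the pencil, since the general fibers are its leaves.
\endproof

\begin{lem} \label{separate}
Assume $n=2$. Let $\phi$ be a pencil and $H'\subset H^1(X)$ a rational Hodge substructure with $H'\cap H_\phi=0$. Then the cup product $H_\phi\otimes H'\to H^2(X)$ is injective.
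\end{lem}

\proof
Let $X_b$ be a smooth fiber. By Lemma \ref{pencil}, $H'$ injects into $H^1(X_b)$. Its image is a Hodge substructure, so the intersection form of $X_b$ is nondegenerate on it. For $a,a'\in H^1(B)$ and $\beta,\beta'\in H'$ one has
$$\int_X\phi^*a\cup\beta\cup\phi^*a'\cup\beta'=-\int_Ba\cup a'\cdot\int_{X_b}\beta\cup\beta'.$$
Hence the intersection form of $X$ pulls back to a nondegenerate form on $H_\phi\otimes H'$.
\endproof

\section{Massey products and affine pencils} \label{sec:3}

\subsection{Morgan's model}

By \cite{Mo}, the complex homotopy type of $U$ is described by a commutative differential graded algebra $A$ with $A^0=\C$ and
$$A^1=H^1(X)\oplus\bigoplus_i\C e_i,\qquad
A^2=H^2(X)\oplus\bigoplus_iH^1(D_i)\oplus\bigoplus_{i<k}H^0(D_i\cap D_k).$$
The differential vanishes on $H^1(X)$, and $de_i=[D_i]$. Classes in $H^1(X)$ are multiplied by the cup product. Moreover $e_i\alpha=\alpha|_{D_i}\in H^1(D_i)$, and $e_ie_k$ is the unit of $H^0(D_i\cap D_k)$ for $i<k$.

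The property of being $1$-formal can be checked over $\C$, see \cite{SW}. It implies that every triple Massey product of classes in $H^1(U)$ contains $0$. These products can be computed in $A$.

We fix an ample class $\omega$ and set $Q(\xi,\xi')=\int_X\xi\cup\xi'\cup\omega^{n-2}$. By the Hodge index theorem, $Q$ is nondegenerate on $H^{1,1}(X,\R)$ and has exactly one positive direction. For two distinct prime divisors, $Q$ is positive if they meet and zero otherwise.

\begin{prop} \label{massey}
Let $\alpha\neq0$ be a holomorphic $1$-form on $X$ such that $\alpha\cup\bar\alpha=0$ in $H^2(U)$. If the Massey product $\langle\alpha,\alpha,\bar\alpha\rangle\subset H^2(A)$ contains $0$, then $\alpha\in H_\phi$ for an affine pencil $\phi$.
\end{prop}

\proof
By assumption there are $a,b\in A^1$ such that $da=0$, $db=\alpha\bar\alpha$, and $a\bar\alpha+\alpha b$ is exact. Let $a_i,b_i$ be the coefficients of $e_i$ in $a,b$. The exact elements of $A^2$ lie in $H^2(X)$, so
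$$a_i\,\bar\alpha|_{D_i}-b_i\,\alpha|_{D_i}=0\quad\text{in } H^1(D_i).$$
The two terms have different Hodge types, hence both vanish. Set $J=\{i\mid \alpha|_{D_i}=0\}$ and let $\Theta$ be the real class of $\sqrt{-1}\,\alpha\wedge\bar\alpha$. Since $b_i=0$ for $i\notin J$, taking real parts in the relation $\Theta=\sqrt{-1}\,db$ gives
$$\Theta=[Z^+]-[Z^-].$$
Here $Z^\pm$ are effective real divisors without common component, supported on the $D_i$ with $i\in J$.

We have $Q(\Theta,\omega)>0$, $Q(\Theta,\Theta)=0$, and $Q(\Theta,D_i)=0$ for $i\in J$. In particular $Z^+\ne0$. The form $Q$ is negative semidefinite on $\Theta^\perp$, and its null vectors there are the multiples of $\Theta$. Now $Q(\Theta,Z^+)=0$ gives $Q(Z^+,Z^+)=Q(Z^-,Z^+)\ge0$. Hence $[Z^+]$ is a multiple of $\Theta$, and
$$Q(Z^+,D_i)=0\quad\text{for all } i\in J.$$
These are linear equations with rational coefficients. So they are also satisfied by an effective integral divisor $Z$ with the same support as $Z^+$. Then $Q(Z,Z)=0$, and therefore $[Z]$ is a positive multiple of $\Theta$.

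Let $P$ be the quotient of $\Alb(X)$ by the images of the $\Alb(D_i)$, for $D_i$ a component of $Z$. The induced map $\psi:X\to P$ sends each of these components to a point. It is not constant, since $\alpha$ is pulled back from $P$. Let $L$ be the pull-back of a K\"ahler class of $P$. Then $Q(L,Z)=0$, so $L\in\Theta^\perp$ and $Q(L,L)\le0$. It follows that $\psi(X)$ is a curve. The Stein factorization of $\psi$ gives a pencil $\phi$ with $\alpha\in H_\phi$. Hence $\Theta$ and $[Z]$ are multiples of the class of a fiber.

Consider a fiber containing a component of $Z$. If it were not contained in $Z$, then, being connected, it would have a component $\Gamma\not\subset Z$ which meets $Z$. This would give $Q(Z,\Gamma)>0$, whereas $\Gamma$ is orthogonal to the class of a fiber. So $\phi$ is affine.
\endproof

When the whole of $H^1(X)$ is isotropic, this obstruction is the only one.

\begin{thm} \label{isotropic}
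Assume that $H^1(X)\ne0$ and that the cup product $H^1(X)\times H^1(X)\to H^2(U)$ is zero. Then $U$ is $1$-formal if and only if $H^1(X)=H_\phi$ for an affine pencil $\phi$.
\end{thm}

\proof
By \eqref{gysin}, any two holomorphic $1$-forms on $X$ have zero wedge product. So the condition is necessary by Proposition \ref{massey} and Lemma \ref{pencil}.

Conversely, let $Z=\sum c_iD_i$ be a fiber of $\phi$, and put $V=H_1(X)\simeq H_1(B)$. Let $z\in\wedge^2V$ correspond to the intersection form of $B$. The Malcev Lie algebra of $\pi_1(U)$ is the completion of the holonomy Lie algebra of $A$, see \cite{PS2}. This is the Lie algebra generated by the dual of $A^1$, with relations given by the sum of the maps dual to the differential and to the product. In our case the generators are $V$ and elements $s_i$ dual to the $e_i$. The relations are

\medskip

\noindent (a) $(\sigma\cdot Z)z+\sum_i(\sigma\cdot D_i)s_i=0$ for $\sigma\in H_2(X)$;

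\noindent (b) $[s_i,V]=0$ when $D_i$ is horizontal, that is when $\phi(D_i)=B$;

\noindent (c) $[s_i,s_k]=0$ when $D_i\cap D_k\neq\emptyset$.

\medskip

Replace the $s_i$ by $y_i=s_i+c_iz$. The relations (a) become linear, and the $y_i$ span the space $Y$ dual to $\{(a_i)\mid \sum a_i[D_i]=0\}$. Let $Y'\subset Y$ be the span of the $y_i$ with $D_i$ horizontal. Then (b) says that $[Y',V]=0$, while (c) becomes
$$[y_i,y_k]+[z,c_ky_i-c_iy_k]=0.$$
It is enough to show that $c_ky_i-c_iy_k\in Y'$. Indeed, the second bracket then vanishes by (b), and the presentation is quadratic.

This is clear if $c_i=c_k=0$. If $c_i>0$ and $c_k=0$, then $D_k$ is horizontal, since it meets $Z$. Suppose finally that $c_i,c_k>0$, and let $\sum a_l[D_l]=0$ be a relation in which no horizontal component occurs. By Zariski's Lemma (\cite{BPV}, III.8.2), applied on a general surface section, the part of $\sum a_lD_l$ supported on $Z$ is a multiple of $Z$. Hence $c_ka_i-c_ia_k=0$, as required.
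\endproof

\section{Milnor fibers and decompositions of torus type} \label{sec:4}

\subsection{The general setting}

From now on $U=F$, and $X$ is a compactification as above to which $T$ extends. We have $M=F/\langle T\rangle$, and $F\to M$ is \'etale. Let $H_\lambda\subset H^1(F)$ be the eigenspace of $T^*$ for the eigenvalue $\lambda$, and write $\e(x)=\exp(2\pi i x)$.

For $n=2$, we take for $X$ an equivariant resolution of the normal surface $\overline F\subset\PP^3$ given by $f(x)=w^d$. The divisor $D$ then consists of exceptional curves and of the strict transform of the curve $C: f=w=0$. The latter is fixed pointwise by $T$.

For $n>2$, the restriction of $f$ to a general $3$-dimensional linear subspace has the same group $\pi_1(F)$ and the same polynomial $\Delta(t)$, by Zariski's theorem of Lefschetz type. The restriction is irreducible if $f$ is.

The first claim below is known, see \cite{DP}.

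\begin{lem} \label{weights}
One has $H^1(X)=\oplus_{\lambda\ne1}H_\lambda$. In particular $H^1(X)=H^1(F)$ when $f$ is irreducible. Moreover, $H_\lambda\cup H_{\bar\lambda}=0$ in $H^2(F)$ for $\lambda\neq1$.
\end{lem}

\proof
For a smooth variety, the weight $k$ part $W_kH^k$ is the image of the cohomology of any smooth compactification, see \cite{De}, 3.2.17. Hence $H^1(X)=W_1H^1(F)$, while $W_1H^1(M)=W_2H^2(M)=0$. So $H^1(X)$ has no nonzero invariant vector.

Next we check that $T$ acts trivially on $H^1(F)/W_1$. We may assume $n=2$. By \eqref{gysin}, this quotient is the space of relations among the $[D_i]$. The exceptional curves have independent classes, so a relation is determined by its coefficients along the components of $C$. These components are fixed by $T$, which proves the first claim. If $f$ is irreducible, the invariant part $H^1(M)$ is zero.

Finally, $H_\lambda\cup H_{\bar\lambda}$ lies in the invariant part of $W_2H^2(F)$, which is $W_2H^2(M)=0$.
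\endproof

We call a pencil {\it invariant} if $T$ permutes its fibers. By Lemma \ref{pencil}, this holds as soon as $H_\phi$ contains an eigenvector of $T^*$.

\begin{prop} \label{necessary}
Assume that every triple Massey product of classes in $H^1(F)$ contains $0$. If $m>1$ is the order of a root of $\Delta(t)$, then there is an invariant affine pencil $\phi$ such that $H_\lambda\subset H_\phi$ for all $\lambda$ of order $m$.
\end{prop}

\proof
Choose $\lambda$ of order $m$ such that $H_\lambda$ contains a holomorphic form $\alpha\neq0$. By Lemma \ref{weights} and Proposition \ref{massey}, we have $\alpha\in H_\phi$ for an affine pencil $\phi$, which is then invariant. As $H_\phi$ is defined over $\Q$, it is enough to show that it contains this one eigenspace $H_\lambda$.

Let $\beta\in H_\lambda$ have type $(0,1)$. Then $\alpha\cup\bar\beta$ has type $(2,0)$ and vanishes in $H^2(F)$. So $\alpha\wedge\bar\beta=0$, and $\beta\in H_\phi$ by Lemma \ref{pencil}.

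Let $\beta\in H_\lambda$ have type $(1,0)$. Each nonzero form $\alpha+t\beta$, with $t\in\C$, lies in $H_{\phi_t}$ for some pencil $\phi_t$, again by Proposition \ref{massey}. There are only countably many rational subspaces, so two values of $t$ give the same space $H_{\phi_t}$. This space contains $\alpha$ and $\beta$. Hence $\alpha\wedge\beta=0$ and $\beta\in H_\phi$.
\endproof

\subsection{The curves $u^p+v^q=1$} \label{curves}

For coprime $p,q\ge2$, let $S_{p,q}$ be the affine curve $u^p+v^q=1$. Its smooth completion $B_{p,q}$ has genus $(p-1)(q-1)/2$ and one point at infinity, so that $H^1(B_{p,q})=H^1(S_{p,q})$. The automorphism $(u,v)\mapsto(\e(1/p)u,\e(1/q)v)$ acts on this space with the simple eigenvalues
$$\e(a/p+b/q),\qquad 0<a<p,\quad 0<b<q.$$
If $a/p+b/q<1$, the corresponding eigenline is spanned by the holomorphic form $u^av^b(p\,du/u-q\,dv/v)$. The other eigenlines are the conjugates of these, and have type $(0,1)$.

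A decomposition $f=g^p+h^q$ of an irreducible polynomial gives a nonconstant map $(g,h):F\to S_{p,q}$. It intertwines $T$ with the above automorphism, and it extends to a morphism $X\to B_{p,q}$ because the target has positive genus.

\begin{prop} \label{torus}
Let $f$ be irreducible and let $\phi:X\to B$ be an invariant affine pencil. Then there is a decomposition $f=g^p+h^q$, with $p,q\geq2$ coprime, such that $\phi$ is the morphism $X\to B_{p,q}$ defined by $(g,h)$.
\end{prop}

\proof
By Lemma \ref{weights} and \eqref{gysin}, the classes $[D_i]$ are independent. Hence exactly one fiber lies in $D$, say the fiber over $b_0$. Let $G$ be the cyclic group of automorphisms of $B$ generated by $T$. It fixes $b_0$, and $B/G\simeq\PP^1$ because $H^1(X)$ has no invariants. We get a regular function
$$\psi:M\to (B\setminus\{b_0\})/G\simeq\C.$$
Its general fiber is irreducible, being the image of a general fiber of $\phi|_F$. Write $\psi=R/f^k$, with $k\ge1$ and $R$ not divisible by $f$.

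Let $c_1,\dots,c_s\in\C$ be the finite branch points of $B\to B/G$, with ramification indices $m_1,\dots,m_s$. We have $s\ge2$, since $B$ is not rational. As $F\to M$ is \'etale, the divisor of $\psi-c_i$ on $M$ is divisible by $m_i$. Therefore
$$R-c_if^k=g_i^{m_i}$$
for some homogeneous polynomials $g_i$.

We now use the classical fact that a rational map $\PP^n\dashrightarrow\PP^1$ with irreducible general fiber has at most two multiple fibers. Indeed, given three of them, there is a connected Galois covering of $\PP^1$ branched at the three corresponding points, with the multiplicities as indices, see \cite{Fo}. Its normalized pull-back is \'etale over the complement of the base locus, which is simply connected. So the map lifts to the covering, and its general fiber is reducible.

It follows that $s=2$ and $k=1$. Set $p=m_1$ and $q=m_2$. These integers are coprime, for otherwise $g_1^p/g_2^q$ would be a proper power and the general fiber of $\psi$ would be reducible. From $(c_2-c_1)f=g_1^p-g_2^q$ we get $f=g^p+h^q$, where $g,h$ are scalar multiples of $g_1,g_2$.

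The group $G$ is generated by the two inertia groups at $c_1,c_2$, so it has order $pq$. On $F$, the function $g^p$ is an affine function of $\psi$. Hence $(g,h)$ is constant on the general fibers of $\phi$, and induces a morphism $B\to B_{p,q}$ over $\PP^1$. Both curves have degree $pq$ over $\PP^1$, so this is an isomorphism.
\endproof

\section{Several decompositions of the same polynomial} \label{sec:5}

In this section we assume that $n=2$, that $f$ is irreducible, and that the roots of $\Delta(t)$ are simple. Let $\phi_1,\dots,\phi_r$ be distinct invariant affine pencils, and let $f=g_j^{p_j}+h_j^{q_j}$ be the decompositions given by Proposition \ref{torus}. We set
$$V_j=H_{\phi_j},\qquad \sigma_j=1/p_j+1/q_j.$$
The spaces $V_j$ are defined over $\Q$, are stable under $T^*$, and meet pairwise in $0$. Since the eigenvalues are simple, two eigenvalues occurring in distinct spaces $V_j$ have distinct orders. In particular the sum of the $V_j$ is direct.

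\begin{thm} \label{inj}
The cup product $\bigoplus_{j<k}V_j\otimes V_k\to H^2(F)$ is injective.
\end{thm}

\subsection{Two restrictions coming from $2$-forms}

Consider the polynomial $1$-form
$$\eta_j=p_jh_j\,dg_j-q_jg_j\,dh_j$$
on $\C^3$. It is homogeneous of weight $\sigma_jd$, where each $x_i$ and each $dx_i$ has weight one. By subsection \ref{curves}, its restriction to $F$ extends to a nonzero holomorphic form in $V_j$, with eigenvalue $\e(\sigma_j)$.

\begin{lem} \label{ineq}
For $j\ne k$ one has $\sigma_j+\sigma_k>1$.
\end{lem}

\proof
We have $\eta_j\wedge df=p_jq_j\,f\,dg_j\wedge dh_j$. So $\eta_j$ and $\eta_k$ are both proportional to $df$ at the smooth points of the cone $f=0$. Hence $\eta_j\wedge\eta_k$ is divisible by $f$. This $2$-form is not zero, by Lemma \ref{pencil}, and therefore its weight $(\sigma_j+\sigma_k)d$ is at least $d+2$.
\endproof

\begin{lem} \label{vanish}
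Let $j\ne k$. Let $\alpha\in V_j$ be an eigenvector of type $(1,0)$ and $\beta\in V_k$ an eigenvector of type $(0,1)$. Assume that the product of their eigenvalues is $\e(\rho)$, with $0<\rho\le1-\sigma_j$. Then $\alpha\cup\beta\ne0$ in $H^2(F)$.
\end{lem}

\proof
Assume the contrary. Then $\alpha\cup\beta\in H^1(X,\Omega^1_X)$ is a linear combination of the $[D_i]$, so its image in $H^1(X,\Omega^1_X(\log D))$ is zero. Cover $X$ by affine open sets $X_s$ stable under $T$. Represent $\beta\in H^1(X,\OO_X)$ by a cocycle $(b_{st})$ which is an eigenvector of $T^*$. Then
$$b_{st}\,\alpha=\xi_t-\xi_s$$
for some logarithmic $1$-forms $\xi_s$ on the $X_s$. After projecting to an eigenspace, we may assume that $T^*\xi_s=\e(\rho)\xi_s$. Since $\alpha\wedge\eta_j=0$, the forms $\xi_s\wedge\eta_j$ glue to a logarithmic $2$-form $\Omega$ on $X$.

We claim that $\Omega=0$. At a general point of $C$, where we may assume $x_0\ne0$, we have local coordinates $\tau=w/x_0$ and $y$, such that $\tau^d=f/x_0^d$ and $y$ are local coordinates on $\PP^2$. Note that $T^*\tau=\e(-1/d)\tau$, while $d\tau/\tau$ and $dy$ are invariant. Hence a logarithmic $1$-form with eigenvalue $\e(l/d)$, where $0<l<d$, has coefficients divisible by $\tau^{d-l}$ in this basis. We apply this to $\xi_s$ and to $\eta_j$. As $2-\rho-\sigma_j\ge1$, we find that $\Omega$ is a holomorphic multiple of $\tau^d\,(d\tau/\tau)\wedge dy$.

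Let $\Omega_0$ be the restriction to $F$ of the contraction of $dx_0\wedge dx_1\wedge dx_2$ with the Euler vector field. It vanishes nowhere on $F$. At our point of $C$ it equals $x_0^3\,d(x_1/x_0)\wedge d(x_2/x_0)$, which is a unit times $\tau^{d-3}(d\tau/\tau)\wedge dy$. So $\Omega/\Omega_0$ is regular on $F$ and vanishes along $C$. Since $\overline F$ is normal and projective, this function is zero. This proves the claim.

It follows that $\xi_s=r_s\alpha$ for some rational functions $r_s$. Let $X_b$ be a general fiber of $\phi_j$. It is transversal to $D$, so $\alpha$ vanishes nowhere along $X_b$ as a section of $\Omega^1_X(\log D)$. Hence $r_s$ is regular along $X_b\cap X_s$, and the equality $b_{st}=r_t-r_s$ shows that $\beta$ restricts to zero on $X_b$. By Lemma \ref{pencil} we get $\bar\beta\in V_j\cap V_k=0$, a contradiction.
\endproof

\subsection{CM types}

Let $\lambda$ be an eigenvalue on $V_j$. Write $\lambda=\e(x+y)$, with $x=a/p_j$ and $y=b/q_j$. The {\it type} of $\lambda$ is the unordered pair $(p,q)$ formed by the orders of $x$ and $y$ in $\Q/\Z$. These are coprime and at least $2$, and $\lambda$ has order $m=pq$. Note that $1/p+1/q\ge\sigma_j$.

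For $t\in(\Z/d\Z)^*$, we set $\epsilon_\lambda(t)=1$ if the line $H_{\lambda^t}$ is of Hodge type $(1,0)$, and $\epsilon_\lambda(t)=-1$ otherwise. Put $B_1(x)=x-\lfloor x\rfloor-1/2$. Then subsection \ref{curves} gives
\begin{equation} \label{bern}
\epsilon_\lambda(t)=2\big(B_1(tx+ty)-B_1(tx)-B_1(ty)\big).
\end{equation}
We define an integer $c(\lambda)$ as follows. For the types $(3,4)$, $(3,10)$ and $(5,6)$, it is $4$, $5$ and $3$ respectively. For all the other types, $c(\lambda)=m/2$ if $m\equiv2 \bmod 4$, and $c(\lambda)=m$ otherwise.

\begin{lem} \label{conductor}
Expand $\epsilon_\lambda$ as a linear combination of Dirichlet characters. Every character which occurs has conductor dividing $c(\lambda)$, and at least one has conductor equal to $c(\lambda)$.
\end{lem}

\proof
For the three special types, the holomorphic eigenvalues are
\begin{equation} \label{special}
\e(a/3+1/4),\qquad \e(a/3+b/10)\ \text{ with } b\in\{1,3\},\qquad \e(a/5+1/6),
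\end{equation}
where $a$ is any nonzero residue. So $\epsilon_\lambda$ is a nonzero odd function of $t$ modulo $4$, $5$ and $3$ respectively, and the Lemma holds. For the other types the first claim is clear, and we prove the second.

We use two facts. First, let $\chi$ be an odd primitive character modulo $N$ and let $z\in\Q/\Z$ have order $N$. Then $\chi$ occurs in the function $B_1(tz)$, because the generalized Bernoulli number $B_{1,\bar\chi}$ is nonzero, see \cite{W}, Chapter 4. Second, such a character $\chi$ exists for every $N\ge3$ with $N\not\equiv2\bmod4$ and $N\ne12$. Indeed, every prime power other than $2$ has an odd primitive character, and every prime power larger than $4$ also has an even one.

\medskip

\noindent {\bf Case 1.} $m\not\equiv2\bmod4$. An odd primitive character modulo $m$ occurs in the first term of \eqref{bern}. It does not occur in the other two, which depend only on $t$ modulo $p$ or modulo $q$.

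\medskip

In the remaining cases $m=2N$ with $N$ odd. We write $x+y=1/2+z$, with $z$ of order $N$, so that $B_1(tx+ty)=B_1(2tz)-B_1(tz)$. Let $\chi$ be an odd primitive character modulo $N$.

\medskip

\noindent {\bf Case 2.} The type is $(2,N)$. Then $\epsilon_\lambda(t)=2B_1(2tz)-4B_1(tz)$. The coefficient of $\chi$ is a nonzero multiple of $\chi(2)-2$, so it is not zero.

\medskip

\noindent {\bf Case 3.} The type is $(2N_1,N_2)$ with $N_1,N_2>1$. Now $\chi$ occurs neither in $B_1(tx)$ nor in $B_1(ty)$, so its coefficient is a nonzero multiple of $\chi(2)-1$. We have to choose $\chi$ with $\chi(2)\ne1$.

The special types being excluded, we have $N\ne15$. So $N=N'N''$, where $N'\ge7$ is a prime power and $N''\ge3$ is coprime to it. The imprimitive even characters modulo $N'$ form a proper subgroup of the group of even characters, so the primitive ones generate this group. Since $4\not\equiv\pm1\bmod N'$, some even primitive character $\chi'$ has $\chi'(4)\ne1$, that is $\chi'(2)\ne\bar\chi'(2)$. Let $\chi''$ be odd and primitive modulo $N''$. Then one of $\chi'\chi''$ and $\bar\chi'\chi''$ has the required property.
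\endproof

We call $\{\lambda,\mu\}$ a {\it mixed pair} if $\lambda$ and $\mu$ are eigenvalues on two distinct spaces $V_j$.

\begin{lem} \label{exceptions}
If $\{\lambda,\mu\}$ is a mixed pair with $c(\lambda)=c(\mu)$, then the two types are one of the following.

\medskip

\noindent (a) $(2,15)$ and $(3,5)$; \qquad (b) $(3,10)$ and $(2,5)$;

\noindent (c) $(5,6)$ and $(2,3)$; \qquad\ (d) $(2,21)$ and $(3,7)$.

\medskip

\noindent At most one of these four cases occurs for a given $f$. Set $N=15$ if (a), (b) or (c) occurs, $N=21$ if (d) occurs, and $N=1$ otherwise. Then the eigenvalues $\lambda$ with $c(\lambda)\mid N$ occur in at most two of the spaces $V_j$.
\end{lem}

\proof
The orders of $\lambda$ and $\mu$ are distinct and are not prime powers. If one of the two types is special, this leaves only (b) and (c). Otherwise the orders are $m$ and $2m$, with $m$ odd. Let $(p,q)$ be the type of order $m$. Then $1/p+1/q\le8/15$. If the other type is not $(2,m)$, the sum of the reciprocals of its entries is at most $13/30$, which contradicts Lemma \ref{ineq}. If it is $(2,m)$, the same Lemma gives $(p-2)(q-2)<6$. This leads to (a) or (d).

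All the eigenvalues of order $30$ have the same type, so (a), (b) and (c) exclude each other. Moreover, a space $V_j$ in which the order $30$ occurs also contains two of the orders $6$, $10$, $15$. These are $6,10$ for the type $(2,15)$, $6,15$ for the type $(3,10)$, and $10,15$ for the type $(5,6)$. As $c(\lambda)\mid15$ means that $\lambda$ has order $6$, $10$, $15$ or $30$, the last claim follows when $N=15$.

Suppose that (d) occurs, with the type $(2,21)$ in $V_j$. Lemma \ref{ineq} gives $\sigma_j>11/21$, whence $\{p_j,q_j\}=\{2,21\}$. The orders occurring in $V_j$ are thus $6$, $14$ and $42$. An eigenvalue of order $30$ would lie in another space $V_k$, which does not contain the order $6$. So its type would be $(5,6)$, and $\sigma_j+\sigma_k\le23/42+11/30<1$, which is impossible. Hence (d) excludes the other cases. Finally, $c(\lambda)\mid21$ now means that $\lambda$ occurs in $V_j$ or has order $21$.
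\endproof

\subsection{Proof of Theorem \ref{inj}}

The space $E=\bigoplus_{j<k}V_j\otimes V_k$ is the direct sum of the lines $H_\lambda\otimes H_\mu$, over all mixed pairs. For a function $\Psi$ on $(\Z/d\Z)^*$, let $E_\Psi$ be the sum of the lines with $\epsilon_\lambda+\epsilon_\mu=\Psi$. Let $K\subset E$ be the kernel of the cup product. It is a Hodge substructure, defined over $\Q$ and stable under $T^*$.

\medskip

\noindent {\bf Step 1.} {\it One has $K=\bigoplus_\Psi (K\cap E_\Psi)$.}

The operator which acts on $H_\lambda\otimes H_\mu$ by $\epsilon_\lambda(1)+\epsilon_\mu(1)$ is multiplication by $a-b$ on the part of Hodge type $(a,b)$. Hence it preserves $K$. This operator is defined over $\Q(\e(1/d))$, as are the eigenlines. So its Galois conjugates preserve $K$ as well. They act by $\epsilon_\lambda(t)+\epsilon_\mu(t)$, for $t\in(\Z/d\Z)^*$, and their common eigenspaces are the $E_\Psi$.

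\medskip

\noindent {\bf Step 2.} {\it For each $\Psi$ there is an index $j$ such that every mixed pair contributing to $E_\Psi$ has one member in $V_j$.}

Let $\{\lambda,\mu\}$ be such a pair, and let $N$ be as in Lemma \ref{exceptions}. Suppose first that $c(\lambda)$ and $c(\mu)$ do not both divide $N$. Let $c$ be the largest of them which does not divide $N$, say $c=c(\lambda)$. Then $c\nmid c(\mu)$. Indeed, otherwise $c(\mu)=c$ by maximality, and Lemma \ref{exceptions} would give $c\mid N$.

By Lemma \ref{conductor}, it follows that $c$ is the largest conductor not dividing $N$ of a character occurring in $\Psi$. In particular $c$ depends only on $\Psi$. By Lemma \ref{exceptions}, all the eigenvalues $\lambda'$ with $c(\lambda')=c$ occur in the same space $V_j$.

If instead $c(\lambda)$ and $c(\mu)$ both divide $N$, then so do the conductors of all the characters occurring in $\Psi$. Hence the two possibilities cannot arise for the same $\Psi$. In the second one, all the pairs come from the same two spaces, by Lemma \ref{exceptions}. This proves Step 2.

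\medskip

\noindent {\bf Step 3.} {\it If $\Psi\ne0$, then $K\cap E_\Psi=0$.}

The function $\Psi$ is odd, with values in $\{-2,0,2\}$. Galois conjugation preserves $K$ and replaces $\Psi$ by its translates, so we may assume that $\Psi(1)=2$. An element $\kappa\in K\cap E_\Psi$ then has Hodge type $(2,0)$, and by \eqref{gysin} it maps to zero already in $H^2(X)$. By Step 2, we may regard $\kappa$ as an element of $V_j\otimes\bigoplus_{k\ne j}V_k$. Lemma \ref{separate} gives $\kappa=0$.

\medskip

\noindent {\bf Step 4.} {\it One has $K\cap E_0=0$.}

If $\epsilon_\lambda=-\epsilon_\mu$, then $c(\lambda)=c(\mu)$ by Lemma \ref{conductor}. So we are in one of the cases of Lemma \ref{exceptions}.

Case (d) does not contribute. For the type $(2,21)$, the holomorphic eigenvalues are $\e(1/2+b/21)$ with $b\in\{1,2,4,5,8,10\}$. Three of these values are $1$ modulo $3$, so the character of conductor $3$ does not occur. For the type $(3,7)$, they are $\e(1/3+b/7)$ with $1\le b\le4$ and $\e(2/3+b/7)$ with $1\le b\le2$, so this character does occur.

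In the other cases, let $\lambda$ be the member of order $30$. The pairs with $\epsilon_\lambda=-\epsilon_\mu$ are listed in the following table. There $a$ and $b$ run over the invertible residues, and the last column gives the condition for $H_\lambda$ to be of Hodge type $(1,0)$.
$$
\begin{array}{c|c|c|c|c}
 & \lambda & \mu & \lambda\mu & \text{condition}\\ \hline
\text{(a)} & \e(1/2+b/15) & \e(b/15) & \e(1/2+2b/15) & b\in\{1,2,4,7\}\\
\text{(b)} & \e(a/3+b/10) & \e(b/10) & \e(a/3+b/5) & b\in\{1,3\}\\
\text{(c)} & \e(a/5+b/6) & \e(b/6) & \e(a/5+b/3) & b=1
\end{array}
$$
Indeed, by subsection \ref{curves} and \eqref{special}, the same condition on $b$ says that $H_\mu$ is of Hodge type $(0,1)$. No other $\mu$ is paired with $\lambda$, because the three sets in the last column have trivial stabilizers in $(\Z/15\Z)^*$, $(\Z/10\Z)^*$ and $(\Z/6\Z)^*$ respectively.

Thus $E_0$ has dimension $8$ and is defined over $\Q$. The characteristic polynomial of $T^*$ on it is the cyclotomic polynomial of order $30$ or $15$, which is irreducible. So if $K\cap E_0\ne0$, then $E_0\subset K$.

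Now take $b=4$ in case (a), $(a,b)=(2,3)$ in case (b), and $(a,b)=(4,1)$ in case (c). Then $H_\lambda\subset V_j$ is holomorphic, and $\lambda\mu=\e(\rho)$ with $\rho=1/30$, $4/15$ and $2/15$ respectively. In all three cases $\sigma_j\le17/30$, so $\rho<1-\sigma_j$. By Lemma \ref{vanish}, the line $H_\lambda\otimes H_\mu$ is not contained in $K$. This proves Step 4, and hence $K=0$. \qed

\section{The formality criterion} \label{sec:6}

\subsection{Proof of Theorem \ref{main}}

The implication (i) $\Rightarrow$ (ii) was recalled in section 3.

Assume (ii), and let $\lambda$ be a root of $\Delta(t)$, of order $m$. We have $m>1$ by Lemma \ref{weights}. By Propositions \ref{necessary} and \ref{torus}, the space $H_\lambda$ is pulled back from $S_{p,q}$ by a decomposition $f=g^p+h^q$. By subsection \ref{curves}, the root $\lambda$ is simple, and $m=p'q'$ with $p'\mid p$, $q'\mid q$ and $p',q'\ge2$. Since $f=(g^{p/p'})^{p'}+(h^{q/q'})^{q'}$, we get (iii).

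Assume (iii). Restricting $f$ to a general $3$-dimensional subspace, we may suppose that $n=2$. For each order $m$ of a root, choose a decomposition of type $(p,q)$ with $pq=m$. The Stein factorization of $X\to B_{p,q}$ is an invariant affine pencil $\phi$. All the primitive $m$-th roots of unity occur in $H_\phi$. As they are simple roots, $H_\phi$ contains the corresponding eigenspaces. Let $\phi_1,\dots,\phi_r$ be the distinct pencils obtained in this way. In the notation of section 5, we have $H^1(F)=\bigoplus_jV_j$. Consider the map
$$(g_1,h_1,\dots,g_r,h_r):F\to S_{p_1,q_1}\times\dots\times S_{p_r,q_r},$$
where the target is a point if $r=0$. It induces an isomorphism on $H^1$ and, by Theorem \ref{inj}, an injection on $H^2$. By Stallings' theorem \cite{St}, it induces an isomorphism of the Malcev completions of the fundamental groups. The fundamental group of the target is a product of free groups, of ranks $(p_j-1)(q_j-1)$, and such a group is $1$-formal. This proves (i) and the claim on the Malcev completion.

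Finally, for $n=2$ the affine surface $F$ has no cohomology in degrees larger than $2$. A $1$-formal space with this property is formal, see \cite{Ma}. \qed

\begin{rk}
Proposition \ref{necessary} holds for every reduced $f$. Suppose that $\Delta(t)$ has roots different from $1$, all of the same order. Then this Proposition and Theorem \ref{isotropic} show that $F$ is $1$-formal if and only if $H^1(X)=H_\phi$ for an affine pencil $\phi$. We do not treat reducible polynomials with several pencils. Their base curves need not have complex multiplication, so the method of section 5 does not apply.
\end{rk}

\begin{ex} (Irreducible sextics)

For an irreducible plane sextic one has $\Delta(t)=(t^2-t+1)^s$. By A. Degtyarev's proof of Oka's conjecture \cite{Dg}, $s>0$ if and only if the sextic is of torus type $(2,3)$. Theorem \ref{main} then shows that $F$ is formal if and only if $s\le1$, whatever the singularities are. For instance, the dual curve of a smooth cubic has nine cusps and $s=3$, so its Milnor fiber is not $1$-formal.
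\end{ex}

\begin{ex} (Simple roots are not enough)

Let $f$ be irreducible, with $\Delta(t)=t^2-t+1$. Then $F$ is $1$-formal if and only if $f=g^2+h^3$. Thus the existence of such a decomposition is detected by the Massey products of the commutator subgroup of $\pi_1(M)$. R. Kloosterman \cite{Kl} has constructed a curve of degree $12$ with $30$ cusps which has this Alexander polynomial and no such decomposition. Its Milnor fiber has $b_1(F)=2$ and is not $1$-formal.
\end{ex}

\end{document}
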